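\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Simplifying a gap theorem: nonnegative Ricci and the Gauss--Bonnet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Martens' theorem that a complete manifold with nonnegative Ricci curvature is Euclidean when $\int|\Rm|^{n/2}$ is at most a dimensional multiple of its positive asymptotic volume ratio. The multiple improves from $(10n)^{-10n^3}$ to $(8\pi/n)^{n/2}$. The proof applies the Gauss--Bonnet formula to well chosen sublevel sets of the Green distance, and uses neither Ricci flow nor the theory of Ricci limit spaces. It also gives the exact size of the gap in dimension four.
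\end{abstract}

\maketitle

\section{Introduction}

The Gauss--Bonnet formula of Allendoerfer \& Weil \cite{AW} and Chern \cite{Chern} expresses the Euler characteristic of a compact smooth domain $\Omega$ in a Riemannian manifold $(M^n,g)$, orientable or not, as
\begin{equation}\label{GB}
\chi(\Omega)=\int_\Omega P+\frac1\sigma\int_{\partial\Omega}\det\II+\int_{\partial\Omega}Q,
\qquad |Q|\leq C(n)\sum_{1\leq j\leq\frac{n-1}2}|\Rm|^j|\II|^{n-1-2j}.
\end{equation}
Here $\sigma=n\omega_n$ is the area of the unit sphere $S^{n-1}$, and the second fundamental form $\II$ is the derivative of the outward unit normal. The Euler density $P$ vanishes for odd $n$. For $n=2k$ it is given in an orthonormal frame by
\begin{equation}\label{Pf}
P=\frac1{(8\pi)^k k!}\sum_{\alpha,\beta\in S_n}\operatorname{sgn}(\alpha)\operatorname{sgn}(\beta)\prod_{j=1}^kR_{\alpha(2j-1)\alpha(2j)\beta(2j-1)\beta(2j)}.
\end{equation}
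Our conventions are that $R_{1212}$ is a sectional curvature, that $|\Rm|^2$ is the sum of the squares of all components, and that complete manifolds are connected. Integrals are taken with respect to Riemannian volume or area.

On a noncompact manifold, the formula is commonly used in three steps:
\begin{enumerate}[1.]
\item Exhaust the manifold by domains whose boundaries are nearly round.
\item Compute the limit of the boundary terms.
\item Use the fact that the Euler characteristic is an integer.
\end{enumerate}
Only an exact identity survives the second step. The estimates leading to it can therefore be purely qualitative, even when the goal is an explicit constant.

We apply this to complete manifolds with $\Rc_g\geq0$ whose asymptotic volume ratio
\[
\AVR(g)=\lim_{r\to\infty}\frac{\Vol_g B_g(x_0,r)}{\omega_nr^n}
\]
is positive. Chan \& Lee \cite{ChanLee} proved that such a manifold is Euclidean if its curvature concentration $\int|\Rm|^{n/2}$ is small enough in terms of $n$ and $\AVR(g)$. Martens made the dependence linear and explicit.

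\begin{thm}[{\cite[Theorem 1.2]{Martens}}]\label{MartensGap}
Let $(M^n,g)$, $n\geq4$, be complete with $\Rc_g\geq0$ and $\AVR(g)\geq v>0$. If $\int_M|\Rm|^{n/2}\leq(10n)^{-10n^3}v$, then $(M^n,g)$ is isometric to $\R^n$.
\end{thm}

The proof in \cite{Martens} constructs an immortal Ricci flow from a metric of possibly unbounded curvature. It relies on conformal approximation, local entropy, pseudolocality and a separate long-time decay theorem, and it tracks the dependence on $v$ throughout. We give a different proof, in which the only constant to be computed comes from applying the Cauchy--Schwarz inequality to \eqref{Pf}. It yields a stronger statement.

\begin{thm}\label{main}
Let $(M^n,g)$, $n\geq4$, be complete with $\Rc_g\geq0$ and $\AVR(g)\geq v>0$. No pointwise bound on the curvature is assumed. If
\[
\int_M|\Rm|^{\frac n2}\leq\left(\frac{8\pi}n\right)^{\frac n2}v,
\]
then $(M^n,g)$ is isometric to $\R^n$.
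\end{thm}

Let $f_n(v)$ be the infimum of $\int|\Rm|^{n/2}$ over all complete non-Euclidean $n$-manifolds with $\Rc\geq0$ and $\AVR\geq v$. Martens asks in \cite[Question 1.3]{Martens} whether the linear dependence is optimal, in the sense that $f_n(v)/v$ has a finite limit as $v\to0$. A by-product of our proof is that the answer is negative for $n=4$.

\begin{cor}\label{dimfour}
We have $f_4(v)=24\pi^2$ for $0<v\leq\frac14$, $f_4(v)=48\pi^2$ for $\frac14<v\leq\frac12$, and $f_4(v)=\infty$ for $v>\frac12$.
\end{cor}

Both results come from the following statement, which has no smallness hypothesis.

\begin{thm}\label{main2}
Let $(M^n,g)$, $n\geq4$, be complete with $\Rc_g\geq0$, $\theta:=\AVR(g)>0$ and $\int_M|\Rm|^{n/2}<\infty$. Then there are a finite group $\Gamma\subset O(n)$ acting freely on $S^{n-1}$ and an exhaustion of $M$ by compact connected smooth domains $\Omega_i$ such that:
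\begin{enumerate}[(i)]
\item $M\setminus\Omega_i$ is connected and $\partial\Omega_i$ is diffeomorphic to $S^{n-1}/\Gamma$;
\item $\theta=1/|\Gamma|$; and
\item $\chi(\Omega_i)=\theta+\int_MP$.
\end{enumerate}
\end{thm}

If $M$ were known to be asymptotically locally Euclidean, as it is in the Ricci flat case \cite{BKN}, we could take the $\partial\Omega_i$ to be coordinate spheres. The difficulty is that $n/2$ is the critical exponent in dimension $n$, so that a bound on $\int|\Rm|^{n/2}$ does not directly provide such coordinates. On a hypersurface, however, the critical exponent is only $(n-1)/2$. We find level sets of the Green function whose intrinsic curvature, after scaling, tends to $1$ in $L^p$ for some $p>(n-1)/2$. These closed manifolds are covered by the classical pinching theorem for exponents above the critical one (Theorem \ref{pinching}), which gives (i) and (ii). The same level sets give (iii).

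The closest earlier work is that of Cheeger \cite{Cheeger}. The scheme of estimating Hessians, slicing, and integrating characteristic forms over a slice comes from that paper and from Cheeger, Colding \& Tian \cite{CCT}. Cheeger also shows that noncollapsed Ricci limits with bounded curvature concentration have tangent cones $\R^n/\Gamma$ (see the account in \cite{LeeLee}). Conclusion (ii) can be extracted from this and volume convergence \cite{Colding}, and we do not claim it as new. Likewise, the rigidity in odd dimensions contained in (iii) is known from \cite[Theorem 6.10]{Cheeger}. Our contribution is a short direct proof of Theorem \ref{main2}, together with the observation that it implies the linear gap. No result of \cite{ChanLee, Cheeger, CCT, Colding, Martens} is used.

Section \ref{sectionreduction} deduces Theorem \ref{main} from Theorem \ref{main2}. Section \ref{sectiongreen} contains two integral estimates for the Green function, which are used in Section \ref{sectionlevel} to select the level sets. Theorem \ref{main2} is proved in Section \ref{sectionproof}. Section \ref{sectionfour}, which is not needed for the main theorem, proves Corollary \ref{dimfour}.

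\section{Proof of Theorem \ref{main} from Theorem \ref{main2}}\label{sectionreduction}

The gap is linear because a number $\theta\in(0,\frac12]$ lies at distance $\theta$ from the integers.

\begin{proof}[Proof of Theorem \ref{main} (assuming Theorem \ref{main2})]
For $n=2k$, the sum in \eqref{Pf} has $(n!)^2$ terms, and their squares add up to at most $|\Rm|^{2k}$. By Cauchy--Schwarz,
\[
|P|\leq c_n|\Rm|^{\frac n2},\qquad c_n=\frac{n!}{(8\pi)^kk!}<\left(\frac n{8\pi}\right)^{\frac n2}.
\]
For odd $n$ we may take $c_n=0$. Suppose that $M$ is not isometric to $\R^n$. Then $\theta<1$ by the equality case of the Bishop--Gromov theorem, so (ii) gives $\theta\leq\frac12$. By (iii),
\[
\theta=\operatorname{dist}(\theta,\Z)\leq\left|\int_MP\right|\leq c_n\left(\frac{8\pi}n\right)^{\frac n2}v<v\leq\theta,
\]
which is a contradiction.
\end{proof}

\section{Hessian estimates for the Green function}\label{sectiongreen}

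From now on $(M,g)$ satisfies the hypotheses of Theorem \ref{main2}. Fix $x_0\in M$ and put $r=d(x_0,\cdot)$. We need two standard facts about manifolds with $\Rc\geq0$ and $\theta>0$. The first is the scale-invariant Sobolev inequality (see for instance \cite{Brendle})
\begin{equation}\label{Sob}
\|f\|_{L^{\frac{2n}{n-2}}}\leq C(n,\theta)\|\nabla f\|_{L^2}
\end{equation}
for compactly supported Lipschitz $f$. The value of the constant will not matter. For the second, let $G$ be the minimal positive Green function, normalized by $-\Delta G=(n-2)\sigma\theta\,\delta_{x_0}$. Then the \emph{Green distance} $b=G^{1/(2-n)}$ satisfies $b/r\to1$ as $r\to\infty$ \cite{CM, LTW}.

Set $b(x_0)=0$. The ratio $b/r$ also has a positive limit at $x_0$, so $C^{-1}r\leq b\leq Cr$ on $M$. The Cheng--Yau estimate $|\nabla\log G|\leq C/r$ (see \cite{LiBook}), the harmonicity of $G$ and the divergence theorem give, respectively,
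\begin{equation}\label{bfacts}
|\nabla b|\leq C,\qquad\Delta b=(n-1)\frac{|\nabla b|^2}b,\qquad\int_{\{b=t\}}|\nabla b|=\sigma\theta t^{n-1},
\end{equation}
away from $x_0$ and for regular values $t>0$. In particular $b$ is Lipschitz on $M$. Define
\[
u=\tfrac12b^2,\qquad E=\nabla^2u-g,\qquad w=|\nabla u|^2-2u.
\]
Then
\begin{equation}\label{wfacts}
\operatorname{tr}E=n(|\nabla b|^2-1),\qquad w=b^2(|\nabla b|^2-1),\qquad\nabla w=2E(\nabla u,\cdot).
\end{equation}

We now replace $(g,r,b)$ by $(R^{-2}g,r/R,b/R)$ and let $R\to\infty$. We keep the same letters, with $G=b^{2-n}$, $u$, $E$ and $w$ defined from the rescaled data. Formulas \eqref{Sob}--\eqref{wfacts} and the functions $|\nabla b|$ and $|E|$ are unchanged. Constants $C$ may depend on the original manifold, but never on the large parameter $R$.

An \emph{annulus} is a set $A=\{a_1\leq b\leq a_2\}$ with $0<a_1<a_2$ independent of $R$. A \emph{cutoff} is a function $\phi=\phi(b)$, where $\phi\in C_c^\infty(0,\infty)$ takes values in $[0,1]$ and is independent of $R$. Each annulus lies in a ball of bounded radius about $x_0$, so it has bounded volume. Our hypotheses give
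\begin{equation}\label{limits}
\sup_A|b-r|\to0,\qquad\Vol\{b<t\}\to\theta\omega_nt^n\ \text{ for all } t>0,\qquad\int_A|\Rm|^{\frac n2}\to0.
\end{equation}
The last limit holds because the integral is scale-invariant and $A$ leaves every compact set.

The first estimate is due to Colding \& Minicozzi \cite{CM}. We include a proof.

\begin{lem}[$L^2$ decay]\label{Ltwo}
For every annulus $A$, we have $\int_A|E|^2\to0$.
\end{lem}

\begin{proof}
Let $\phi$ be a cutoff. By the coarea formula, \eqref{bfacts} and \eqref{limits},
\[
\int\phi|\nabla b|^2=\sigma\theta\int_0^\infty\phi(t)t^{n-1}\,dt=\lim_{R\to\infty}\int\phi.
\]
Since $|\nabla r|=1$ almost everywhere and $\dv(\phi\nabla b)$ is bounded by \eqref{bfacts},
\[
\int\phi|\nabla r-\nabla b|^2=\int\phi\,(1-|\nabla b|^2)+2\int(r-b)\dv(\phi\nabla b)\to0.
\]
Hence $w$ and $\operatorname{tr}E$ tend to $0$ in $L^2$ on every annulus. As $\Delta u=n+\operatorname{tr}E$, Bochner's formula for $u$ reads
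\[
\tfrac12\Delta w=|E|^2+\operatorname{tr}E+\langle\nabla u,\nabla\operatorname{tr}E\rangle+\Rc(\nabla u,\nabla u).
\]
Multiply by $\phi$, drop the Ricci term and integrate by parts:
\[
\int\phi|E|^2\leq\frac12\int w\,\Delta\phi+\int(\operatorname{tr}E)\big(\dv(\phi\nabla u)-\phi\big).
\]
Both $\Delta\phi$ and $\dv(\phi\nabla u)$ are bounded by \eqref{bfacts}, so the right side tends to $0$.
\end{proof}

The second estimate is of the type found in \cite{Cheeger} and \cite[Section 2]{CHL}. For a harmonic function, a single application of the Sobolev inequality suffices.

\begin{lem}[$L^n$ bound]\label{Ln}
For every annulus $A$, we have $\int_A|E|^n\leq C$ for large $R$. Consequently $\int_A|E|^q\to0$ whenever $2\leq q<n$.
\end{lem}

\begin{proof}
The second assertion follows from the first and Lemma \ref{Ltwo} by interpolation. Put $T=\nabla^2G$. By the chain rule and $|\nabla b|\leq C$, the functions $1+|T|$ and $1+|E|$ are comparable on each annulus. So $T$ is bounded in $L^2$ on annuli, and it suffices to bound $X=\|\phi^nT\|_{L^n}$ for every cutoff $\phi$.

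The Ricci identity and $\Delta G=0$ give $\nabla_kT_{ij}=\nabla_iT_{kj}+\Rm*\nabla G$ and $\nabla_kT_{kj}=\Rc_{jk}\nabla_kG$. Apply $\nabla_k$ to the first equation, commute derivatives and use the second. This gives
\[
\Delta T=\dv F+\Rm*T,\qquad F=\Rm*\nabla G,
\]
with $|F|\leq C|\Rm|$ on the support of $\phi$. Let $\eta=\phi^{n(n-2)/2}$. Pair the equation with $\eta^2|T|^{n-4}T$, which is $C^1$ because $n\geq4$, and integrate by parts. After discarding the nonnegative term $(n-4)\eta^2|T|^{n-4}|\nabla|T||^2$ on the left, we get
\[
\int\eta^2|T|^{n-4}|\nabla T|^2\leq C\int|T|^{n-4}\Big(\eta|\nabla\eta||T|\big(|\nabla T|+|\Rm|\big)+\eta^2|\Rm||\nabla T|+\eta^2|\Rm||T|^2\Big).
\]
Absorb the terms containing $\nabla T$ by Young's inequality, and apply \eqref{Sob} to $\eta|T|^{(n-2)/2}$. The result is
\begin{equation}\label{Xineq}
X^{n-2}\leq C\int|\nabla\eta|^2|T|^{n-2}+C\int\eta^2|\Rm|^2|T|^{n-4}+C\int\eta^2|\Rm||T|^{n-2}.
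\end{equation}
Let $s=\frac{n-4}{n-2}$, so that $n-2=ns+2(1-s)$ and $n^2s\leq n(n-2)-2$. Since $|\nabla\eta|^2\leq C\phi^{n(n-2)-2}$, the first integrand is at most $C\,|\phi^nT|^{ns}|T|^{2(1-s)}$. Write $\delta$ for the $L^{n/2}$ norm of $\Rm$ on the support of $\phi$. H\"older's inequality on this support and the $L^2$ bound on $T$ turn \eqref{Xineq} into
\[
X^{n-2}\leq CX^{ns}+C\delta^2X^{n-4}+C\delta X^{n-2}.
\]
By \eqref{limits} we have $\delta\to0$, so the last term can be absorbed for large $R$. The other two exponents are smaller than $n-2$, and therefore $X\leq C$.
\end{proof}

\section{An existence result for nearly round level sets}\label{sectionlevel}

Fix $q=n-\frac12$. To control the second fundamental form of a level set of $b$ by $E$, we need $|\nabla b|$ to be close to $1$ at every point of that level set. This will follow from $q>n-1$ and the usual potential estimate.

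\begin{lem}[Potential estimate]\label{Riesz}
For $\psi\in C_c^1(M)$ and $x\in M$,
\[
\sigma\theta\,|\psi(x)|\leq\int_M|\nabla\psi|\,d(x,\cdot)^{1-n}.
\]
\end{lem}

\begin{proof}
Write the volume element in polar coordinates at $x$ as $J(s,\xi)\,ds\,d\xi$, with $J=0$ beyond the cut locus. By Bishop's comparison, $s^{1-n}J(s,\xi)$ decreases to a limit $j(\xi)\in[0,1]$ as $s\to\infty$, and the definition of $\theta$ gives $\int j\,d\xi=\sigma\theta$. If $j(\xi)>0$, the geodesic in direction $\xi$ is a ray, so it leaves the support of $\psi$. Thus for every $\xi$,
\[
j(\xi)|\psi(x)|\leq\int_0^\infty|\nabla\psi|(\exp_xs\xi)\,s^{1-n}J(s,\xi)\,ds.
\]
Now integrate in $\xi$.
\end{proof}

\begin{prop}\label{level}
There is a sequence $R\to\infty$ along which $1$ is a regular value of $b$ and the hypersurface $\Sigma=\{b=1\}$, with its induced metric $h$, satisfies
\[
\Vol_h\Sigma\to\sigma\theta,\qquad\int_\Sigma\left(|\II-h|^q+|\Rm_g|^{\frac q2}\right)\to0.
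\]
\end{prop}

\begin{proof}
Let $\phi$ be a cutoff supported in $A=\{\frac12\leq b\leq3\}$ and equal to $1$ on $\{1\leq b\leq2\}$. By \eqref{wfacts}, $|\nabla(\phi w)|\leq C|E|$ on $A$. Suppose that $b(x)=t\in[1,2]$. Lemma \ref{Riesz} and H\"older's inequality give
\[
|w(x)|^q\leq C\left(\int_A|E|^q\,d(x,\cdot)^{-\frac34}\right)\left(\int_Ad(x,\cdot)^{-n+\frac1{4(q-1)}}\right)^{q-1}.
\]
The last factor is bounded, because $J\leq s^{n-1}$ and $A$ lies within bounded distance of $x$. Also $|b-t|\leq Cd(x,\cdot)$. Hence
\[
\sup_{\{b=t\}}|w|^q+\int_{\{b=t\}}\left(|E|^q+|\Rm|^{\frac q2}\right)\leq\Phi(t):=C\int_A|E|^q|b-t|^{-\frac34}+\int_{\{b=t\}}\left(|E|^q+|\Rm|^{\frac q2}\right).
\]
By Fubini's theorem, the coarea formula, Lemma \ref{Ln} and \eqref{limits},
\[
\int_1^2\Phi(t)\,dt\leq C\int_A\left(|E|^q+|\Rm|^{\frac q2}\right)\to0.
\]
Using Sard's theorem, choose regular values $t_R\in[1,2]$ with $\Phi(t_R)\to0$. Replacing $R$ by $Rt_R$ rescales the metric by a bounded factor and turns the chosen level set into $\Sigma=\{b=1\}$. Along any sequence of these new scales tending to infinity, $|\nabla b|\to1$ uniformly on $\Sigma$ and $\int_\Sigma(|E|^q+|\Rm|^{q/2})\to0$. The proposition now follows from the identities
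\[
\int_\Sigma|\nabla b|=\sigma\theta,\qquad\II=\frac{\nabla^2u|_{T\Sigma}}{|\nabla u|}=\frac{h+E|_{T\Sigma}}{|\nabla b|}.\qedhere
\]
\end{proof}

These level sets are connected, by the following familiar argument.

\begin{lem}[Connected boundary]\label{connected}
Let $N^n$, $n\geq2$, be complete with $\Rc\geq0$ and positive asymptotic volume ratio. Let $\Omega\subset N$ be a compact connected smooth domain whose complement has no bounded component. Then $N\setminus\Omega$ and $\partial\Omega$ are connected.
\end{lem}

\begin{proof}
If $N$ had more than one end, the Cheeger--Gromoll splitting theorem would make it the product of a line and a compact manifold, which has linear volume growth. So $N\setminus\Omega$ is connected. If $\partial\Omega$ had distinct components $S$ and $S'$, there would be a loop which leaves $\Omega$ once through $S$ and returns through $S'$. Its intersection number with the closed two-sided hypersurface $S$ is $\pm1$, so it has infinite order in $\pi_1(N)$. But $\pi_1(N)$ is finite under our hypotheses, by a theorem of Li \cite{Li} and Anderson \cite{Anderson}.
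\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sectionproof}

We first recall the pinching theorem for closed manifolds. Write $I_h$ for the tensor $h_{ik}h_{jl}-h_{il}h_{jk}$ of constant curvature $1$.

\begin{thm}[Aubry \cite{Aubry}, Petersen \& Wei \cite{PW}]\label{pinching}
Let $m\geq3$ and $p>m/2$. Let $(\Sigma_i,h_i)$ be closed connected $m$-manifolds with volumes bounded below by a positive constant, and suppose that $\int_{\Sigma_i}|\Rm_{h_i}-I_{h_i}|^p\to0$. Then a subsequence converges in $C^0$, after pulling back by diffeomorphisms, to a closed $m$-manifold of constant curvature $1$.
\end{thm}

With the additional assumption of a uniform diameter bound, this is the compactness and pinching theorem of \cite[Section 1]{PW}. The diameter bound is supplied by Aubry's integral version of Myers' theorem \cite[Theorem 1.2]{Aubry}: if $p>m/2$ and the average over $\Sigma_i$ of the $p$-th power of the negative part of $\Rc_{h_i}-(m-1)h_i$ tends to $0$, then $\limsup\diam\Sigma_i\leq\pi$.

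\begin{proof}[Proof of Theorem \ref{main2}]
Take an increasing sequence of scales $R_i$ as in Proposition \ref{level}. At scale $R_i$, let $\Omega_i=\{b\leq1\}$, with boundary $(\Sigma_i,h_i)$. These compact smooth domains exhaust $M$. By the maximum principle for $G$, every component of $\{b<1\}$ contains $x_0$, and $\{b>1\}$ has no bounded component. So $\Omega_i$ is connected, and by Lemma \ref{connected} so are $M\setminus\Omega_i$ and $\Sigma_i$.

The Gauss equation gives
\[
|\Rm_{h_i}-I_{h_i}|\leq C\left(|\Rm_g|+|\II-h_i|+|\II-h_i|^2\right),
\]
and the right side tends to $0$ in $L^{q/2}(\Sigma_i)$ by Proposition \ref{level}. Since $\Vol\Sigma_i\to\sigma\theta>0$ and $q/2>(n-1)/2$, Theorem \ref{pinching} applies. After passing to a subsequence, $\Sigma_i$ converges to a space form $S^{n-1}/\Gamma$. This proves (i). Volume is continuous under $C^0$ convergence, so $\sigma\theta=\sigma/|\Gamma|$, which is (ii).

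Finally, apply \eqref{GB} to $\Omega_i$ in the rescaled metric. The integral of $P$ is scale-invariant and $P\in L^1(M)$, so $\int_{\Omega_i}P\to\int_MP$. Since $q>n-1$, Proposition \ref{level} gives $\int_{\Sigma_i}\det\II\to\sigma\theta$, and also
\[
\int_{\Sigma_i}|Q|\leq C\sum_{1\leq j\leq\frac{n-1}2}\|\Rm_g\|_{L^{\frac{n-1}2}(\Sigma_i)}^j\|\II\|_{L^{n-1}(\Sigma_i)}^{n-1-2j}\to0.
\]
Therefore the integers $\chi(\Omega_i)$ converge to $\theta+\int_MP$. Discarding finitely many terms, we obtain (iii).
\end{proof}

\section{The size of the gap in dimension four}\label{sectionfour}

Once Theorem \ref{main2} is available, we can argue as one does for Ricci flat asymptotically locally Euclidean spaces.

\begin{proof}[Proof of Corollary \ref{dimfour}]
Let $M^4$ be non-Euclidean and satisfy the hypotheses of Theorem \ref{main2}. Then $\theta=1/|\Gamma|\leq\frac12$, which settles the case $v>\frac12$. Let $\Omega=\Omega_i$ with $i$ large. In dimension four $32\pi^2P=|\Rm|^2-4|\Rc^\circ|^2$, where $\Rc^\circ$ is the trace-free Ricci tensor. So
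\begin{equation}\label{four}
\int_M|\Rm|^2\geq32\pi^2\left(\chi(\Omega)-\frac1{|\Gamma|}\right).
\end{equation}

We claim that $M$ is orientable. Otherwise $\Omega$ contains an orientation reversing loop, so its preimage in the orientation cover is connected. By Lemma \ref{connected}, the preimage of $\partial\Omega$ is then connected as well. This is impossible, because $\partial\Omega\cong S^3/\Gamma$ is orientable and two-sided.

Both $M$ and $\partial\Omega$ have finite fundamental group, so $b_1(\Omega)=0$ by the Mayer--Vietoris sequence. As $\partial\Omega$ is connected, $H_3(\Omega;\Q)\cong H^1(\Omega,\partial\Omega;\Q)$ injects into $H^1(\Omega;\Q)=0$. Thus $\chi(\Omega)=1+b_2(\Omega)\geq1$. If equality holds, then $\Omega$ is a rational homology ball, and so the order of $H_1(\partial\Omega;\Z)$ is a perfect square \cite{CG}. This cannot happen when $|\Gamma|$ is $2$ or $3$. The right side of \eqref{four} is therefore at least $48\pi^2$ when $|\Gamma|\in\{2,3\}$, and at least $24\pi^2$ when $|\Gamma|\geq4$.

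Both values are attained. The Eguchi--Hanson metric on $T^*S^2$ is Ricci flat, with $\theta=\frac12$ and $\int|\Rm|^2=32\pi^2(2-\frac12)=48\pi^2$. The antipodal map of $S^2$ induces a free isometric involution of this space. The quotient has $\theta=\frac14$ and $\int|\Rm|^2=24\pi^2$.
\end{proof}

\end{document}
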